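\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bo}{\mathbf 1}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Fick's law in a random lattice Lorentz gas in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
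We study Lefevere's random Lorentz gas in a box of side $N$ of a $(d+1)$-dimensional lattice, placed between two particle reservoirs. Fick's law was known for $d\geq7$. We prove that the instantaneous stationary current obeys it if and only if $d\geq3$, and that the time-averaged current obeys it if and only if $d\geq2$. The positive results persist when the rings of the model are shortened from $N$ to a power of $\log N$. On the diffusive time scale the current relaxes exponentially, to a precision of its own order $1/N$. The proof reveals the scatterers in random order and shows that the capacity between the reservoirs hardly changes on the way.
\end{abstract}

\maketitle

\section{Introduction}

Independent particles moving among fixed obstacles form one of the simplest mechanical systems that are expected to conduct matter normally. Between two reservoirs of densities $\rho_-$ and $\rho_+$ at distance $N$, such a gas should carry a current close to $\kappa(\rho_--\rho_+)/N$. This is Fick's law. For periodic dispersing obstacles, Bunimovich and Sinai \cite{BS} derived diffusion from chaos. For random obstacles at low density, Fick's law was obtained by Basile, Nota, Pezzotti and Pulvirenti \cite{BNPP}. At a fixed density of random obstacles the difficulty is memory: a particle keeps meeting obstacles that it has met before.

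In this paper we consider the rings model, introduced by Lefevere \cite{L13,L15} as a relative of the mirrors model of Ruijgrok and Cohen \cite{RC}. A ring of length $M$ is attached to each site of a $d$-dimensional box of side $N$, and scatterers send particles from one ring to the next. Lefevere \cite{L15} proved Fick's law for $M=N$ and $d\geq7$. His proof shows that most orbits reach a reservoir without ever approaching their own past. We settle the case $M=N$ in every dimension. When $d\geq2$ we can also take $M$ as small as a power of $\log N$, so that an orbit may wind around the rings almost $N^2$ times and return close to its past very often.

The closest results obtained since \cite{L15} concern single trajectories in related models. The interchange process is a continuous analogue of the rings model, with the time $\beta$ in the role of $M$. Elboim and Sly \cite{ES} proved that it has infinite cycles for $d\geq5$ and fixed large $\beta$, which is T\'oth's conjecture \cite{Toth} in those dimensions. Elboim, Gloria and Hern\'andez \cite{EGH} proved that the mirror walk in $d\geq4$, at small density $p$, is diffusive up to time $e^{\log^2(1/p)}$. Both proofs use that a walk has a good chance of avoiding its distant past, a property for which dimension four is critical. For the conductivity of the mirrors model, see the criterion of Chiffaudel and Lefevere \cite{CL} and the hierarchical model of Lefevere and Tasaki \cite{LT}. Our method works down to $d=2$, and for $d=1$ with long rings. It does not reach fixed $M$, and we make no claim about T\'oth's conjecture or the mirrors model.

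The basic idea is as follows. As in \cite{L15}, the current is governed by the number of orbits that cross the box. We view this number as a capacity. Averaging the dynamics over the scatterers not yet revealed gives a doubly stochastic Markov chain, which passes from a lazy random walk to the true dynamics as the scatterers are revealed. The effect of revealing one variable is bounded by its share of a Dirichlet energy, and the total energy is bounded by the capacity itself. In a random order, the relative errors therefore add up to a harmonic series. The error per step is small as long as enough randomness remains to make returns unlikely. To keep this true until the end, we show by an entropy argument that the scatterers conceal exactly uniform permutations of many strands, and we reveal these last.

The interpolation was suggested by the stochastic flows used for random band matrices \cite{YY,DYYY}, our energy bound playing the part of the Ward identity. Capacities of non-reversible chains are studied in \cite{GL}. Deducing approximate invariance from slow growth of entropy is a classical idea; see \cite{KV,BDKY}.

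Section 2 contains the model and the main result, and Section 3 reduces the current to a count of orbits. Section 4 collects estimates on the lazy random walk. Section 5 bounds the variation of capacities, and Section 6 constructs the hidden permutations. We prove the law of large numbers for crossings in Section 7 and deduce Fick's law in Section 8.

\section{The dynamics and the main result}

Let $\Lambda=\{1,\ldots,N\}^d$, with periodic boundary conditions in the first $d-1$ coordinates, and let $\cC=\bbZ_M\times\Lambda$. We call $k$ the \emph{level} of $(k,i)\in\cC$. The boundaries are
\[
b_-=\{i_d=1\},\qquad b_+=\{i_d=N\},\qquad B_\pm=\bbZ_M\times b_\pm,
\]
and we set $b=b_-\cup b_+$ and $B=B_-\cup B_+$.

For each level $k$ and each nearest-neighbour edge $e$ with at least one endpoint in $\Lambda$, let $\xi(k,e)$ be an independent Bernoulli variable of parameter $\mu\in(0,1)$, which indicates a scatterer. The \emph{star} $\St(e)$ consists of $e$ and the edges sharing an endpoint with it. An edge with both endpoints in $\Lambda$ is \emph{active} at level $k$ if it is the only edge of its star to carry a scatterer at that level. This has probability
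\[
\kappa=\mu(1-\mu)^{4d-2}.
\]
Active edges are disjoint. The \emph{layer} $\pi_k$ is the involution of $\Lambda$ that exchanges the endpoints of each of them. The dynamics is the permutation
\[
F(k,i)=(k+1,\pi_k(i))
\]
of $\cC$. For $M=N$ this is the model of \cite{L15}. Edges leaving $\Lambda$ are never active, which is the boundary convention that gives the transition probabilities used there.

Fix $\rho_-,\rho_+,\rho_I\in(0,1)$. The initial occupation numbers $\sigma(x;0)$ are independent Bernoulli variables, of parameter $\rho_\pm$ on $B_\pm$ and $\rho_I$ elsewhere. For $t\geq1$ we put $\sigma(x;t)=\sigma(F^{-1}x;t-1)$ if $x\notin B$. If $x\in B_\pm$, then $\sigma(x;t)$ is a fresh Bernoulli variable of parameter $\rho_\pm$. All these Bernoulli variables are independent of $\xi$. For $1\leq l<N$, let $\bo_{>l}$ be the indicator of $\{i_d>l\}$. The current is
\[
J(l,t)=\frac1{MN^{d-1}}\sum_{x\in\cC}\sigma(x;t)\Delta(x,l),\qquad \Delta(x,l)=\bo_{>l}(Fx)-\bo_{>l}(x).
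\]
For $y\in B$ let $t_B(y)=\inf\{n\geq1:F^ny\in B\}$. The number of \emph{crossings} is
\[
\cN=\#\{y\in B_-:F^{t_B(y)}y\in B_+\}.
\]

Put $g_1(N)=N$, $g_2(N)=\log N$ and $g_d(N)=1$ for $d\geq3$. We assume that $M=M(N)$ satisfies
\begin{equation}\label{range}
g_d(N)(\log N)^a\leq M\leq N^{3/2},\qquad a=110(d+2).
\end{equation}
For large $N$ this allows $M=N$ whenever $d\geq2$. We have not tried to optimise $a$.

\begin{theorem}\label{main}
Let $d\geq1$ and $\mu\in(0,1)$, assume \eqref{range}, and let $l=l(N)\in\{1,\ldots,N-1\}$.
\begin{enumerate}
\item For $N$ large,
\[
\bbP\Big[\Big|\frac{\cN}{MN^{d-2}}-\kappa\Big|>\frac2{\log N}\Big]\leq e^{-(\log N)^2}.
\]
The time average $J^{\rm av}=\lim_{t\to\infty}\frac1t\sum_{n<t}J(l,n)$ exists almost surely, and $NJ^{\rm av}\to\kappa(\rho_--\rho_+)$ in probability.
\item Given $\xi$, the law of $J(l,t)$ is the same for all $t\geq\bar t=MN^d$. Write $\bar J(l)=J(l,\bar t)$. If $MN^{d-3}\to\infty$, and in particular if $d\geq3$, then for all $\delta>0$
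\[
\lim_{N\to\infty}\bbP\big[|N\bar J(l)-\kappa(\rho_--\rho_+)|>\delta\big]=0.
\]
If instead $M\to\infty$ and $MN^{d-3}$ is bounded, then $N\bar J(l)$ does not converge in probability to a constant, whether or not \eqref{range} holds.
\item Let $\cR(l,t)=\bbE[\bar J(l)-J(l,t)\mid\xi]$, which vanishes for $t\geq\bar t$. Fix $s>0$ and put $t=\lfloor sN^2\rfloor$. Then $N|\cR(l,t)|\leq1/s$ for every $\xi$. If $s\geq1$, then for all $\delta>0$
\[
\lim_{N\to\infty}\bbP\big[N|\cR(l,t)|>Ce^{-\kappa\pi^2s}+\delta\big]=0,
\]
where $C$ depends only on $d$ and $\mu$. If $MN^{d-3}\to\infty$, then $N(J(l,t)+\cR(l,t))\to\kappa(\rho_--\rho_+)$ in probability.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} For $M=N$, Fick's law in the form proved in \cite{L15} thus holds exactly when $d\geq3$. For $d=2$ it holds after a time average. For $d=1$ the convergence $\cN\to\kappa$ is impossible, since $\cN$ is an integer and $0<\kappa<1$, so the time average fails too when $\rho_-\neq\rho_+$. The transient term is bounded in \cite{L15} at order one, whereas part (3) bounds it at the order $1/N$ of the current.

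\smallskip
Throughout, $N$ is large, and $C,c$ are positive constants that do not depend on $N$ or $M$. Norms and scalar products are those of $\ell^2$ with counting measure, and distances are in the sup norm. We set
\begin{equation}\label{param}
L=\log N,\quad\theta=L^{-6},\quad D=\lceil L^{18}\rceil,\quad T=D^6,\quad\Gamma_N=MN^{d-2}.
\end{equation}
By \eqref{range}, $\Gamma_N\geq L^a$.

\section{The current and the crossing orbits}

The following is a form of Proposition 3.1 of \cite{L15}. It does not use \eqref{range}. Let $\cN(t)=\#\{y\in B:t_B(y)>t\}$.

\begin{prop}\label{current}
Fix $\xi$. The law of $J(l,t)$ is constant for $t\geq\bar t$, and almost surely
\[
NJ^{\rm av}=N\bbE[\bar J(l)\mid\xi]=\frac{\cN}{\Gamma_N}(\rho_--\rho_+).
\]
Moreover, for $t>0$,
\begin{gather}
N|\cR(l,t)|\leq\cN(t)/\Gamma_N,\qquad\cN(t)\leq MN^d/t,\label{transient}\\
\bbP\big[N|J(l,t)-\bbE[J(l,t)\mid\xi]|>\delta\,\big|\,\xi\big]\leq2\exp(-\delta^2MN^{d-3}).\label{hoeff}
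\end{gather}
\end{prop}

\begin{proof}
The \emph{excursions} $\{F^ny:0\leq n<t_B(y)\}$, $y\in B$, and the orbits avoiding $B$ form a partition of $\cC$. Hence $\sum_yt_B(y)\leq MN^d$, which gives the bound on $\cN(t)$. The first return map to $B$ is a bijection, so exactly $\cN$ excursions go from $B_+$ to $B_-$.

Since $F$ is injective, the variables $\sigma(x;t)$, $x\in\cC$, are independent. Their mean is $\rho_\pm$ if $x=F^ny$ with $y\in B_\pm$, $n<t_B(y)$ and $n\leq t$. It is $\rho_I$ otherwise. This gives the first statement. At most $2MN^{d-1}$ of the $\Delta(x,l)$ are nonzero, so Hoeffding's inequality gives \eqref{hoeff}.

We may subtract $\rho_I$ from all the means, because $\sum_x\Delta(x,l)=0$. Telescoping along each excursion gives
\[
MN^{d-1}\bbE[J(l,t)\mid\xi]=\sum_\pm(\rho_\pm-\rho_I)\sum_{y\in B_\pm}\big(\bo_{>l}(F^{(t+1)\wedge t_B(y)}y)-\bo_{>l}(y)\big).
\]
For $t\geq\bar t$ this equals $\cN(\rho_--\rho_+)$. For other $t$, only the terms with $t_B(y)>t$ differ, each by at most one. This proves \eqref{transient}.

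Finally, the time average of $\sigma(x;\cdot)$ is $\rho_\pm$ on an excursion issued from $B_\pm$, by the strong law of large numbers. It is constant along an orbit avoiding $B$, and $\Delta$ sums to zero over such an orbit. This gives $J^{\rm av}$.
\end{proof}

\section{Lazy random walks}

We identify a permutation $\Phi$ with the stochastic matrix $\bo_{\Phi(x)=y}$. Then $P=\bbE\pi_k$ is the kernel of the lazy walk on $\Lambda$ that crosses each edge with probability $\kappa$. It is symmetric, and its spectrum lies in $[0,1]$ because $4d\kappa<1$. We write $\bar K=\bbE F$.

Let $m=\lfloor M/4\rfloor$ and $M'=M-2m$. The layers $0\leq k<M'$ are called \emph{lower} and the others \emph{upper}. For a kernel $K$ on $\cC$, let $G(x,y)$ be the expected number of visits to $y$, starting from $x$, before $B$ is reached.

\begin{lemma}\label{green}
Let $K$ be doubly stochastic, map each level to the next, and act as $P$ in the upper layers. Then the chain reaches $B$ almost surely. If $x$ and $y$ have levels in $[0,M']$, the visits made after at least one passage through the upper layers contribute at most $\gamma_0=CL^{-a}$ to $G(x,y)$.
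\end{lemma}

\begin{proof}
Let $P_0$ be the restriction of $P$ to $\Lambda\setminus b$, and $W=P_0^m$. Then $\|W\|<1$, which gives the first statement. Let $A$ be the kernel of the passage through all the lower layers, killed on $B$. Its row and column sums are at most one, so $\|A\|\leq1$. The passages from the level of $x$ to $M'$, and from level $0$ to that of $y$, also have row and column sums at most one. It therefore suffices to bound the entries of
\[
\sum_{n\geq0}W^2(AW^2)^n=W(1-WAW)^{-1}W.
\]
Let $\gamma=\max_i\la W\delta_i,(1-W^2)^{-1}W\delta_i\ra$. For $f=(1-WAW)^{-1}W\delta_j$ we have
\[
\la f,(1-W^2)f\ra\leq\la f,(1-WAW)f\ra=\la f,W\delta_j\ra\leq\gamma^{1/2}\la f,(1-W^2)f\ra^{1/2}.
\]
Thus $\la f,(1-W^2)f\ra\leq\gamma$, and the Cauchy--Schwarz inequality gives $\la W\delta_i,f\ra\leq\gamma$.

The operator $P_0$ is non-negative and is diagonalised by products of characters and sines. Hence
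\[
\gamma=\max_i\sum_{n\geq1}P_0^{2mn}(i,i)\leq\frac1{2m}\max_i\sum_{n\geq0}P_0^n(i,i)\leq\frac{CN^{2-d}}M\sum_{\substack{q\in\bbZ^d\\0<|q|\leq N}}\frac1{|q|^2}\leq\frac{Cg_d(N)}M.\qedhere
\]
\end{proof}

\begin{lemma}\label{overlap}
Let $I,I'\subset\Lambda$ have $D$ points each, and let $U$ be the product of $n\geq T^2$ independent layers. Then $\bbP[|U(I)\cap I'|\geq\theta D/8]\leq e^{-cL^6}$.
\end{lemma}

\begin{proof}
Let $U_q$ be the product of the first $q$ layers, $w_q=P^{n-q}\bo_{I'}$ and $Z_q=\sum_{i\in U_q(I)}w_q(i)$. Then $(Z_q)$ is a martingale ending at $|U(I)\cap I'|$. Looking only at the last coordinate of the walk gives $P^n(i,j)\leq C(n^{-1/2}+N^{-1})$. So $Z_0\leq CD^2/T\leq\theta D/16$.

Given $U_{q-1}$, changing the scatterer on $e$ in the $q$-th layer changes $Z_q$ by at most $\sum_{e'\in\St(e)}|\nabla_{e'}w_q|$, where $\nabla_{e'}$ is the difference across an edge $e'$ of $\Lambda$. The squares of these bounds sum to at most $C\la w_q,(1-P)w_q\ra$. By the spectral theorem, $\sum_q\la w_q,(1-P)w_q\ra\leq D$. The exponential form of the bounded differences inequality \cite{McD}, applied in each layer, now gives $\bbE e^{\lambda(Z_n-Z_0)}\leq e^{C\lambda^2D}$. The probability in question is thus at most $e^{-c\theta^2D}$.
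\end{proof}

\begin{lemma}\label{survival}
Let $\hat t_B$ be the return time to $B$ of the chain $\bar K$. For fixed $s\geq1/4$,
\[
\limsup_{N\to\infty}\frac1{\Gamma_N}\sum_{y\in B}\bbP_y[\hat t_B>sN^2]\leq Ce^{-\kappa\pi^2s}.
\]
\end{lemma}

\begin{proof}
Put $\alpha_q=\pi q/(N-1)$. The sine expansion for the last coordinate gives
\[
\bbP_y[\hat t_B>n+1]=\frac{4\kappa}{N-1}\sum_{q\text{ odd},\ 0<q<N-1}\cos^2(\alpha_q/2)\big(1-2\kappa(1-\cos\alpha_q)\big)^n.
\]
Since $|B|=2MN^{d-1}$, the limit is $8\kappa\sum_{q\text{ odd}}e^{-\kappa\pi^2q^2s}$ by dominated convergence.
\end{proof}

\section{Capacities and their variation}

Let $K$ be a doubly stochastic kernel on $\cC$, and let $S,S'\subset\cC$ be disjoint. Let $w(x)$ be the probability that the chain $K$ started at $x$ reaches $S'$ before $S$. Let $v(x)$ be the probability that the chain $K^{\top}$ started at $x$ reaches $S$ before $S'$. In both cases time zero is included. The \emph{capacity} is
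\[
\capa_K(S,S')=\sum_{x\in S}(Kw)(x).
\]
For example, $\capa_F(B_-,B_+)=\cN$. We omit $S$ and $S'$ when they are clear.

\begin{lemma}\label{identities}
We have
\begin{equation}\label{energy}
\|w\|^2-\|Kw\|^2\leq2\capa_K,\qquad\|v\|^2-\|K^{\top}v\|^2\leq2\capa_K.
\end{equation}
If $K'$ is also doubly stochastic and $w'$ is its hitting probability, then
\begin{equation}\label{variation}
\capa_{K'}-\capa_K=\la v,(K'-K)w'\ra.
\end{equation}
\end{lemma}

\begin{proof}
Outside $S\cup S'$ we have $Kw=w$ and $K^{\top}v=v$. Therefore $\capa_K=\la v,(K-1)w\ra$. This expression does not change if either $v$ or $w$ is modified outside $S\cup S'$. Consequently $\capa_K=\la v,(K-1)w'\ra$ and $\capa_{K'}=\la v,(K'-1)w'\ra$, which is \eqref{variation}.

Replacing $v$ by $1-\bo_{S'}$, or $w$ by $1-\bo_S$, gives
\[
\capa_K=\sum_{S'}(1-Kw)=\sum_S(1-K^{\top}v).
\]
Hence $\|w\|^2-\|Kw\|^2\leq\sum_{S'}(1-(Kw)^2)\leq2\capa_K$, and likewise for $v$.
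\end{proof}

We shall reveal independent variables one at a time, choosing the next one uniformly among those that remain.

\begin{lemma}\label{stability}
Suppose that $n\geq1$ variables are revealed in this way. Let $(c_j)$ be an adapted process, $j_*$ a stopping time, and $\lambda,\Gamma,C_0>0$. At a given step, let $X_e$ be the increment of the process if $e$ is chosen. Assume that at every step before $j_*$ there are numbers $\cE_e\geq0$, determined by the past, such that conditionally on the past
\begin{equation}\label{tame}
\sum_e\cE_e\leq8\Gamma,\qquad\log\bbE e^{\pm\lambda X_e}\leq C_0\cE_e/\Gamma.
\end{equation}
Then, with $C_1$ depending only on $C_0$,
\[
\bbP\Big[\max_{j\leq j_*}|c_j-c_0|\geq s\Big]\leq2\exp\big(-\lambda s+C_1\log(n+1)\big).
\]
\end{lemma}

\begin{proof}
As $\cE_e/\Gamma\leq8$, we have $\bbE e^{\pm\lambda X_e}\leq1+C\cE_e/\Gamma$. Averaging over the $n-j$ remaining variables bounds the conditional mean of $e^{\pm\lambda(c_{j+1}-c_j)}$ by $\exp(8C/(n-j))$. So $\exp(\pm\lambda(c_j-c_0)-\sum_{i<j}8C/(n-i))$, stopped at $j_*$, is a supermartingale. The maximal inequality concludes the proof.
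\end{proof}

The next two lemmas provide \eqref{tame}. In both, $\Phi$ is a random permutation of $\cC$, $K=\bbE\Phi$ and $B\subset S\cup S'$. We write $X_e$ for the change of the capacity when $K$ is replaced by the conditional expectation of $\Phi$ given the variable $e$.

\begin{lemma}\label{local}
Let $(\omega_e)$ be independent variables. Suppose that $\Theta_e=\bbE[\Phi\mid\omega_e]-K$ is supported on a deterministic set $\In e\times\Out e$ with $|\In e|,|\Out e|\leq n$. Suppose that the chain $K$ reaches $B$ almost surely, and that $G\leq\gamma\leq1/(4n)$ on $\Out e\times\In e$. Put $\cE_e=\bbE\|\Theta_ew\|^2+\bbE\|\Theta_e^{\top}v\|^2$. Then $\sum_e\cE_e\leq4\capa_K$, and for $|\lambda|\leq1/n$
\[
\log\bbE e^{\lambda X_e}\leq(|\lambda|n\gamma+4\lambda^2n)\,\cE_e.
\]
\end{lemma}

\begin{proof}
For each $x$, the variables $(\Theta_ew)(x)$ are the projections of $w(\Phi x)$ on mutually orthogonal spaces of centred variables. By Bessel's inequality,
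\[
\sum_e\bbE\|\Theta_ew\|^2\leq\sum_x\operatorname{Var}w(\Phi x)=\|w\|^2-\|Kw\|^2.
\]
The same argument applies to $v$ and $\Phi^{-1}$, and \eqref{energy} gives the first claim.

Fix $e$ and let $\Theta=\Theta_e$ and $K'=K+\Theta$. The function $z=w'-w$ vanishes on $S\cup S'$ and satisfies $z=Kz+\Theta w'$ elsewhere. Hence $|z|\leq G|\Theta w'|$ pointwise, and the norm of $z$ on $\Out e$ is at most $n\gamma\|\Theta w'\|$. Since $\|\Theta\|\leq2$, it follows that $\|\Theta w'\|\leq\|\Theta w\|+\frac12\|\Theta w'\|$, that is, $\|\Theta w'\|\leq2\|\Theta w\|$. By \eqref{variation},
\[
X_e=\la v,\Theta w'\ra=\la v,\Theta w\ra+\la\Theta^{\top}v,z\ra.
\]
The first term on the right is centred, and the second is at most $2n\gamma\|\Theta^{\top}v\|\|\Theta w\|$ in absolute value. Thus $|\bbE X_e|\leq n\gamma\cE_e$. Also $|X_e|\leq n$ and $X_e^2\leq n\|\Theta w'\|^2\leq4n\|\Theta w\|^2$. We conclude with $e^x\leq1+x+x^2$ for $|x|\leq1$.
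\end{proof}

A \emph{node} $f$ of $\Phi$ is a pair of sets $\In f,\Out f\subset\cC\setminus B$ of $D$ points each, such that $\Phi$ restricts to a uniformly random bijection from $\In f$ onto $\Out f$. We call $\Phi$ a \emph{network} if it is deterministic except on the disjoint inputs of some nodes, whose bijections are independent. For two nodes, possibly equal, put
\[
\Psi(f,g)=\sum_{x\in\Out f}\sum_{y\in\In g}G(x,y).
\]
A family of nodes is \emph{regular} if $\Psi(f,g)\leq2\theta D$ for all $f$ and $g$.

We shall use the inequality of Carlen, Lieb and Loss \cite[Theorem 1.1]{CLL}. If $\varphi$ is a uniform permutation of $\{1,\ldots,n\}$ and $f_1,\ldots,f_n$ are non-negative functions, then
\begin{equation}\label{perm}
\bbE\prod_{y=1}^nf_y(\varphi(y))\leq\prod_{y=1}^n\Big(\frac1n\sum_{x=1}^nf_y(x)^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{node}
Let $\Phi$ be a network with regular nodes. Consider the nodes $h$ whose inputs and outputs avoid $S\cup S'$. Let $\tilde v$ and $\tilde w$ be the restrictions of $v$ to $\In h$ and of $w$ to $\Out h$, with their averages subtracted. Put $\cE_h=\|\tilde v\|^2+\|\tilde w\|^2$. Then $\sum_h\cE_h\leq4\capa_K$, and for $|\lambda|\leq1/4$
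\[
\log\bbE e^{\lambda X_h}\leq C\big(|\lambda|\theta^2+\lambda^2(1+\theta^2\|\tilde v\|^2)\big)\cE_h.
\]
\end{lemma}

\begin{proof}
The quantity $\|w\|^2-\|Kw\|^2$ is the sum over $x$ of the variances of $w$ under $K(x,\cdot)$. The points of $\In h$ contribute $\|\tilde w\|^2$ to it. The same holds for $v$, so the first claim follows from \eqref{energy}. Now fix $h$, and let $\varphi$ be its bijection.

\emph{Removing direct returns.} Follow the deterministic strand from an output of $h$ until it meets $S\cup S'$ or an input of a node. Let $\Out_1$ be the set of outputs whose strand ends in $\In h$, and let $\In_1$ be the set of these endpoints. Let $\Out_0$ and $\In_0$ be the remaining outputs and inputs of $h$. Since $|\Out_1|\leq\Psi(h,h)$, they have a common size $D_0\geq D/2$.

On $\In h$, the function $w$ equals its average $\bar w$ over $\Out h$. It is constant along strands, so $\tilde w=0$ on $\Out_1$. Similarly $\tilde v=0$ on $\In_1$. Define $\varphi_0:\In_0\to\Out_0$ by applying $\varphi$ and the returning strands alternately until $\Out_0$ is reached. This is a bijection. It is uniform, because its law is invariant under relabelling of $\Out_0$.

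For $x\in\Out_0$, let $R(x,y)$ be the probability that the first visit to $\In h\cup S\cup S'$ is at $y\in\In h$. It vanishes for $y\in\In_1$, so we regard $R$ as a matrix on $\Out_0\times\In_0$. The strand from $x$ ends either in $S\cup S'$ or at a node $g\neq h$. The row sum is accordingly zero or at most $\Psi(g,h)/D$. The strand traced backwards from $y\in\In_0$ ends either in $S\cup S'$ or at an output $x'$ of a node $g\neq h$. The column sum is accordingly zero or at most $\sum_{x\in\Out h}G(x,x')=\Psi(h,g)/D$. Therefore $\|R\|\leq2\theta$.

\emph{Expansion.} Let $u=w'-\bar w$ on $\Out_0$, and let $V$ be the isometry $(Vu)(y)=u(\varphi_0y)$. On $\In_0$ we have $w'-w=Vu$. Decomposing $w$ and $w'$ at the first visit to $\In h\cup S\cup S'$ gives $u=\tilde w+RVu$. In particular $\|u\|\leq2\|\tilde w\|$ and $\|u-\tilde w\|\leq4\theta\|\tilde w\|$. By \eqref{variation},
\[
X_h=\sum_{y\in\In h}\tilde v(y)w'(\varphi y)=\la\tilde v,Vu\ra=X+Y,
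\]
where $X=\la\tilde v,V\tilde w\ra$ and $Y=\la\tilde v,VRVu\ra$. We have $|Y|\leq4\theta\|\tilde v\|\|\tilde w\|$.

The probability that $\varphi_0y=x$ and $\varphi_0y'=x'$ is $1/D_0$ if $(y,x)=(y',x')$. It is $1/(D_0(D_0-1))$ if $y\neq y'$ and $x\neq x'$, and zero otherwise. As $\tilde v$ and $\tilde w$ sum to zero, this gives
\[
\bbE\la\tilde v,VRV\tilde w\ra=\frac{\la\tilde w,R\tilde v\ra}{D_0-1}.
\]
Hence $|\bbE Y|\leq(2\theta/(D_0-1)+8\theta^2)\|\tilde v\|\|\tilde w\|\leq5\theta^2\cE_h$. Hoeffding's lemma then gives
\[
\log\bbE e^{2\lambda Y}\leq10|\lambda|\theta^2\cE_h+32\lambda^2\theta^2\|\tilde v\|^2\|\tilde w\|^2.
\]
Next we apply \eqref{perm} with $f_y(x)=e^{2\lambda\tilde v(y)\tilde w(x)}$. Since $|\tilde v|,|\tilde w|\leq1$,
\[
\bbE e^{2\lambda X}\leq\prod_{y\in\In_0}\big(1+16\lambda^2\tilde v(y)^2\|\tilde w\|^2/D_0\big)^{1/2}\leq e^{8\lambda^2\|\tilde w\|^2}.
\]
The Cauchy--Schwarz inequality completes the proof.
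\end{proof}

\section{Uniform permutations hidden in the scatterers}

We first work with independent layers $\pi_1,\pi_2,\ldots$ on $\bbZ^d$. The \emph{core} is the set of edges with both endpoints in $[-T,T]^d$. Let $\cG$ denote the scatterers outside the core, in all layers. Put $U_r=\pi_r\cdots\pi_1$. Let $U_r^*$ be the same product after all scatterers have been deleted from the core, and put $\Pi_r=(U_r^*)^{-1}U_r$.

A particle moves by at most one per layer, and its move depends only on the scatterers within distance two. So for $r\leq T$ the permutation $\Pi_r$ fixes all points outside $Q=[-3T,3T]^d$, and depends only on the scatterers in $[-6T,6T]^d$.

\begin{lemma}\label{entropy}
There are $1\leq r\leq T$ and a set $I\subset[-T,T]^d$ of $D$ sites with the following property. If $\tau$ is an independent uniform element of $\Sym(I)$, then the laws of $(\cG,\Pi_r)$ and $(\cG,\Pi_r\tau)$ are at total variation distance at most $1/4$.
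\end{lemma}

\begin{proof}
We write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. Let $h_r=\mathsf H(U_r\mid\cG)=\mathsf H(\Pi_r\mid\cG)$. Then $h_0=0$ and $h_T\leq\log|Q|!\leq CT^d\log T$. Let $\omega$ denote the core variables of the first layer. Given $\cG$ and $\omega$, knowing $U_r$ is equivalent to knowing $\pi_r\cdots\pi_2$. Hence $\mathsf I(\omega;U_r\mid\cG)=h_r-h_{r-1}$. We choose $r\leq T$ such that this is at most $CT^{d-1}\log T$.

For an edge $e$ whose star lies in the core, let $\omega_e$ be the restriction of $\omega$ to $\St(e)$, and let $\iota_e=\mathsf I(\omega_e;U_r\mid\cG)$. These edges split into a bounded number of classes, each with disjoint stars. Mutual information is superadditive over independent variables, so $\sum_e\iota_e\leq CT^{d-1}\log T$. The cube $[-T+1,T-1]^d$ contains at least $cT^d/D$ disjoint straight segments of $D$ sites. For one of them, $I$, every edge $e$ of $I$ satisfies $\iota_e\leq CD\log T/T$.

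Consider the event that $\St(e)$ is empty in the first layer, and the event that $e$ alone is occupied in it. Both have probability at least $c$. By Pinsker's inequality, conditioning on either of them changes the law of $(\cG,U_r)$ by at most $C\sqrt{\iota_e}$ in total variation. Passing from the first configuration to the second replaces $U_r$ by $U_r\tau_e$, where $\tau_e$ exchanges the endpoints of $e$. The unconditioned laws of $(\cG,U_r)$ and $(\cG,U_r\tau_e)$ are therefore within $C\sqrt{\iota_e}$ of each other.

Every element of $\Sym(I)$ is a product of at most $D^2$ transpositions $\tau_e$. The distance in the statement is thus at most $CD^2(D\log T/T)^{1/2}$, which tends to zero by \eqref{param}.
\end{proof}

We fix such $r$ and $I$ and return to $\cC$. Cut the lower layers into consecutive \emph{slabs} of $T^2$ layers, starting at level $0$ and ignoring the remainder. Fix a subset $\Xi$ of the torus $(\bbZ/N\bbZ)^d$ with at least $cN^d/T^d$ points, at mutual distances at least $20T$. In each slab, translate $\Xi$ by an independent uniform vector, and keep as \emph{centres} the points $z$ at distance at least $10T$ from $b$.

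Each centre defines a \emph{block}. Its core variables are those on the translate of the core by $z$, in the first $2r$ layers of the slab. The level $k$ lying $r$ steps above the bottom of the slab is its \emph{middle level}. From now on, $\cG$ denotes the centres together with all the variables of the lower layers that are not core variables. A star denotes the dynamics with all core scatterers deleted.

In a given slab, put $\pi^-=\pi_{k-1}\cdots\pi_{k-r}$ and $\pi^+=\pi_{k+r-1}\cdots\pi_k$. The blocks are far apart, so
\begin{equation}\label{factor}
\pi^+=\pi^{+*}\prod_z\Pi_z^+,\qquad\pi^-=\Big(\prod_z\Pi_z^-\Big)\pi^{-*}.
\end{equation}
Here $\Pi_z^\pm$ are permutations of $z+Q$, all independent given $\cG$. The permutation $\Pi_z^+$ is a translate of $\Pi_r$. Since layers are involutions, so is $(\Pi_z^-)^{-1}$, with the layers read downwards.

Write $\Pi_z^+=\alpha\tau^+$ and $\Pi_z^-=\tau^-\beta$, where $\tau^\pm\in\Sym(z+I)$ and $\alpha,\beta$ are coset representatives chosen by a fixed rule. Given $(\cG,\alpha,\beta)$, the permutations $\tau^\pm$ are independent. Let $\nu^\pm$ be their laws, and $\varepsilon^\pm$ their total variation distances to the uniform law. Lemma \ref{entropy} says that $\bbE\varepsilon^\pm\leq1/4$.

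The functions $p^\pm=\min(D!\,\nu^\pm,1)$ have average $1-\varepsilon^\pm$, and $xy\geq x+y-1$ on $[0,1]^2$. So the conditional law $\nu$ of $\tau=\tau^+\tau^-$ satisfies, everywhere on $\Sym(z+I)$,
\[
D!\,\nu\geq p:=\max(1-\varepsilon^+-\varepsilon^-,0).
\]
Using an independent coin, we \emph{mark} the block with probability $p/(D!\,\nu(\tau))$. A block is then marked with probability $\bbE p\geq1/2$. Given $(\cG,\alpha,\beta)$ and given that the block is marked, $\tau$ is exactly uniform. Let $Z_z$ consist of $\alpha$, $\beta$, the mark and, if the block is unmarked, also $\tau$.

Define a permutation $\tilde F$ of $\cC$ by
\[
\tilde F(k,i)=F^*(k,\Pi_z^+\Pi_z^-i)
\]
if $k$ is the middle level of a block with centre $z$ and $i\in z+Q$, and by $\tilde F=F^*$ elsewhere. Given $\cG$ and all the $Z_z$, the map $\tilde F$ is deterministic in the lower layers, except for one independent node $f$ for each marked block. This node has
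\[
\In f=\{k\}\times\beta^{-1}(z+I),\qquad\Out f=F^*\big(\{k\}\times\alpha(z+I)\big).
\]
By \eqref{factor}, the $\tilde F$-trajectory from the bottom of a slab passes through $\In f$ exactly when the $F$-trajectory from the same point lies in $z+I$ at the middle level.

\begin{lemma}\label{same}
If $B\subset S\cup S'\subset B\cup(\{0\}\times\Lambda)$, then
\[
\capa_F=\capa_{\tilde F},\qquad\capa_{\bbE[F|\cG]}=\capa_{\bbE[\tilde F|\cG]}.
\]
\end{lemma}

\begin{proof}
Let $\cC'$ consist of $B$ and all levels that are not strictly inside the first $2r$ layers of a slab. We claim that $F$ and $\tilde F$ have the same first return map to $\cC'$. A trajectory starting within distance $2T$ of $b$ feels no block during $2r$ steps. A trajectory starting farther away, at the bottom of a slab, avoids $B$ during $2r$ steps under both maps, and by \eqref{factor} it ends at the same point. This proves the claim.

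A trajectory uses each level at most once between two visits to $\cC'$. For each of the two maps, the actions at different levels are independent given $\cG$. So the chains $\bbE[F|\cG]$ and $\bbE[\tilde F|\cG]$, observed on $\cC'$, both have as kernel the conditional expectation of this return map. The capacity depends only on the chain observed on $\cC'\supset S\cup S'$.
\end{proof}

\begin{prop}\label{good}
With probability at least $1-e^{-cL^6}$, the data $\cG$ and $(Z_z)$ have the following properties.
\begin{enumerate}
\item Every $\tilde F$-trajectory from level $0$ to level $M'$ meets $B$ or an input of a node.
\item For the kernel $\bbE[\tilde F\mid\cG,(Z_z)]$ and all nodes $f,g$, we have $\sum_{f',g'\in\{f,g\}}\Psi(f',g')\leq\theta D/2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to show that each $F$-trajectory meets $B$, or lies in $z+I$ at the middle level of a marked block. Condition on the earlier slabs, and let $i$ be the position at the bottom of the present one. If $i$ is within $20T$ of $b$, the trajectory reaches $B$ inside this slab with probability at least $c$, by the central limit theorem for the lazy walk.

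Otherwise, each $z$ within $2T$ of $i$ is a centre with probability $|\Xi|/N^d$. By translation invariance of a single block, the probability of lying in $z+I$ for a marked $z$ is
\[
\frac{|\Xi|}{N^d}\sum_{y\in\bbZ^d}\bbP\big[\text{the block at $0$ is marked},\ y\in(\pi^-)^{-1}(I)\big]\geq\frac{|\Xi|}{N^d}\,\frac D2\geq\frac c{T^d}.
\]
There are at least $M/(3T^2)$ slabs, and $M/T^{d+2}\geq cL^6$. A union bound over the $N^d$ starting points proves (1).

(2) By Lemma \ref{green}, paths that use the upper layers contribute at most $4D^2\gamma_0\leq\theta D/4$. Other paths exist only from the lower of the two nodes, say $f$, to a node $g$ in a later slab. Let $z$ and $z'$ be their centres, and $U$ the product of the true layers between their middle levels. By \eqref{factor}, the number of $\tilde F$-trajectories going directly from $\In f$ to $\In g$ is $Y=|U(z+I)\cap(z'+I)|\leq D$. The contribution of these paths is therefore at most
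\[
\bbE[Y\mid\cG,(Z_z)]\leq\theta D/8+D\,\bbP[Y\geq\theta D/8\mid\cG,(Z_z)].
\]
By Lemma \ref{overlap} and Markov's inequality, this exceeds $\theta D/4$ with probability at most $8\theta^{-1}e^{-cL^6}$. We take a union bound over pairs of blocks.
\end{proof}

\section{Convergence of the number of crossing orbits}

\begin{theorem}\label{capacity}
Assume \eqref{range}. Let $S$ and $S'$ be disjoint deterministic sets with $B\subset S\cup S'\subset B\cup(\{0\}\times\Lambda)$, and let $\Gamma\geq\max(L^a,\capa_{\bar K}(S,S'))$. For $N$ large, uniformly in $S$, $S'$ and $\Gamma$,
\[
\bbP\big[|\capa_F(S,S')-\capa_{\bar K}(S,S')|>\Gamma/L\big]\leq e^{-L^2}.
\]
\end{theorem}

\begin{proof}
We first choose the centres. Then we reveal the following four families in turn, each in uniformly random order:
\begin{enumerate}
\item[(I)] the variables of the lower layers outside the cores;
\item[(II)] the variables $Z_z$;
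\item[(III)] the variables of the upper layers;
\item[(IV)] the bijections of the nodes.
\end{enumerate}
Each family is independent given the preceding ones and has at most $N^C$ members. The current kernel $K$ is the conditional expectation of $F$ in stage I and of $\tilde F$ afterwards. By Lemma \ref{same}, this switch does not change $\capa_K(S,S')$. The capacity thus starts at $\capa_{\bar K}$ and ends at $\capa_F$. After stage II we continue only if the conclusions of Proposition \ref{good} hold.

\smallskip
\emph{Step 1: bounds on returns.} In stages I and II, a variable affects the kernel at a single level, on at most $n=(6T+1)^d$ rows and columns. A path from these columns back to these rows must use the upper layers. By Lemma \ref{green}, Lemma \ref{local} applies with
\begin{equation}\label{early}
n\leq CL^{108d},\qquad\gamma=\gamma_0=CL^{-a}.
\end{equation}

In stage III, suppose that the nodes are regular for the current kernel. From any starting point, the expected number of visits to $\In f$ before $B$ is then at most $1+2\theta\leq2$. With Proposition \ref{good}(1), this shows that the chain reaches $B$ almost surely.

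Let $k$ be an upper layer, and let $x$ and $y$ have levels $k+1$ and $k$. By double stochasticity, $G(x,y)$ is at most the maximum of $G(x,y')$ over $y'$ at level $M'$. The strand traced backwards from $y'$ meets $B$ or an output of a node $f$, by Proposition \ref{good}(1). In the first case $G(x,y')=0$. In the second, each passage through $f$ selects this output with probability $1/D$, so $G(x,y')\leq2/D$. Thus Lemma \ref{local} applies with
\begin{equation}\label{late}
n=4d,\qquad\gamma=2/D.
\end{equation}

In stage IV, $\tilde F$ is conditionally a network, and Lemma \ref{node} applies as long as the unrevealed nodes are regular.

\smallskip
\emph{Step 2: the nodes remain regular.} For unrevealed nodes $f$ and $g$, possibly equal, put $S_{fg}=\In f\cup\In g$. A finite doubly stochastic chain is recurrent, so
\[
\eta_{fg}:=|S_{fg}|-\capa_K(S_{fg},B)=\sum_{y\in S_{fg}}\bbP_y[\text{return to $S_{fg}$ before $B$}].
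\]
At the start of stage III we have $\eta_{fg}\leq\theta D/2$, by Proposition \ref{good}(2). Let $j_*$ be the first step of stages III and IV at which $\eta_{fg}>\theta D$ for some unrevealed pair.

All inputs of a node have the same return probability. Before $j_*$, each return to $S_{fg}$ therefore has probability at most $\theta$. It follows that $\Psi(f,g)\leq D\theta/(1-\theta)\leq2\theta D$, so the nodes are regular before $j_*$.

Fix $f$ and $g$. We apply Lemma \ref{stability}, in each of the two stages, to $\capa_K(S_{fg},B)\leq2D$. If $f$ or $g$ is chosen, we freeze the process without an increment. We take $D$ as the scale $\Gamma$ of that lemma, and
\[
\lambda=\frac{L^3}{\theta D},\qquad s=\frac{\theta D}4.
\]
Note that $\lambda^2D\leq1$. In stage III, \eqref{tame} follows from \eqref{late}, since $D(\lambda n\gamma+4\lambda^2n)\leq C$.

In stage IV, let $h\neq f,g$ be an unrevealed node, and let $v$ be the function associated with $(S_{fg},B)$. Reversing paths gives
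\[
\|\tilde v\|^2\leq\sum_{y\in\In h}v(y)\leq\Psi(f,h)+\Psi(g,h)\leq4\theta D.
\]
So \eqref{tame} follows from Lemma \ref{node}, because
\[
D\big(\lambda\theta^2+\lambda^2(1+4\theta^3D)\big)\leq L^3\theta+1+4L^6\theta\leq6.
\]
In each stage, $\eta_{fg}$ thus moves by $\theta D/4$ or more with probability at most $2e^{-L^3/4+CL}$. There are at most $N^C$ pairs. Hence $j_*$ occurs with probability at most $e^{-cL^3}$.

\smallskip
\emph{Step 3: the capacity between $S$ and $S'$.} We apply Lemma \ref{stability} in each of the four stages to $\capa_K(S,S')$, with
\[
\lambda=\frac{L^4}\Gamma,\qquad s=\frac\Gamma{4L}.
\]
We stop at $j_*$, or earlier if the capacity exceeds $2\Gamma$. In stages I to III we have $\lambda n\leq1$ and
\[
\Gamma(\lambda n\gamma+4\lambda^2n)=L^4n\gamma+4L^8n/\Gamma\leq C,
\]
by \eqref{early}, \eqref{late} and $\Gamma\geq L^a$. In stage IV we use $\|\tilde v\|^2\leq D$, which gives
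\[
\Gamma\big(\lambda\theta^2+\lambda^2(1+\theta^2D)\big)\leq L^4\theta^2+2L^8D/\Gamma\leq C.
\]
So \eqref{tame} holds throughout. Outside an event of probability $8e^{-L^3/4+CL}$, the stopped capacity moves by less than $\Gamma/(4L)$ in each stage, and in particular it stays below $2\Gamma$. Adding the exceptional probabilities of Step 2 and Proposition \ref{good} finishes the proof.
\end{proof}

By the gambler's ruin formula, $\capa_{\bar K}(B_-,B_+)=\kappa MN^{d-1}/(N-1)\leq\Gamma_N$. Theorem \ref{capacity} with $\Gamma=\Gamma_N$ therefore gives
\begin{equation}\label{lln}
\bbP\big[|\cN/\Gamma_N-\kappa|>2/L\big]\leq e^{-L^2}.
\end{equation}
The same theorem controls the number of long excursions.

\begin{prop}\label{long}
For fixed $s\geq1$ and $\delta>0$,
\[
\lim_{N\to\infty}\bbP\big[\cN(sN^2)/\Gamma_N>Ce^{-\kappa\pi^2s}+\delta\big]=0.
\]
\end{prop}

\begin{proof}
For $y\in B$, let $u(y)$ be $M/N^2$ times the number of visits to level $0$ at times $0<n<t_B(y)$. Then $|u(y)-t_B(y)/N^2|\leq2M/N^2$, which tends to zero. Define $\hat u$ in the same way for the chain $\bar K$. For integers $q\geq0$, put
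\[
\phi(q)=\frac1{\Gamma_N}\sum_{y\in B}(1-e^{-qu(y)}),\qquad\hat\phi(q)=\frac1{\Gamma_N}\sum_{y\in B}\bbE_y(1-e^{-q\hat u}).
\]
For any doubly stochastic kernel and any $x\notin B$, the expected number of visits to $x$ before returning to $B$, summed over all starting points in $B$, is at most one. This follows by reversing paths. In particular $\phi(1),\hat\phi(1)\leq1$.

Fix $q\geq1$. Let $\cT$ contain each point of $\{0\}\times(\Lambda\setminus b)$ with probability $p=1-e^{-qM/N^2}$, independently of the other points and of $\xi$. Note that $pN^d\leq q\Gamma_N$. By the preceding observation, adding a point to $\cT$ changes $\capa_K(B,\cT)$ by at most one, for $K=F$ and for $K=\bar K$. So both capacities are at most $|\cT|$, and by the Efron--Stein inequality their variances over $\cT$ are at most $q\Gamma_N$.

The mean of $\capa_F(B,\cT)$ over $\cT$ is $\Gamma_N\phi(q)$, since an excursion never repeats a point. The mean of $\capa_{\bar K}(B,\cT)$ differs from $\Gamma_N\hat\phi(q)$ by at most $p$ times the total expected number of repeated visits to points of level $0$. By Lemma \ref{green}, this difference is at most $p\gamma_0N^d=o(\Gamma_N)$. With probability tending to one, $|\cT|\leq2q\Gamma_N$. Applying Theorem \ref{capacity} given $\cT$, with $\Gamma=2q\Gamma_N$, we obtain $\phi(q)-\hat\phi(q)\to0$ in probability.

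Let $\psi$ be continuous with values in $[0,1]$, equal to $0$ on $[0,s-\frac12]$ and to $1$ on $[s-\frac14,\infty)$. The function $\psi(u)/(1-e^{-u})$ is a uniform limit of polynomials in $e^{-u}$. Moreover, $(1-e^{-u})e^{-qu}$ is the difference of $1-e^{-(q+1)u}$ and $1-e^{-qu}$. Since $\phi(1),\hat\phi(1)\leq1$, it follows that
\[
\frac1{\Gamma_N}\sum_{y\in B}\big(\psi(u(y))-\bbE_y\psi(\hat u)\big)\to0\quad\text{in probability}.
\]
For large $N$ we have $\cN(sN^2)\leq\sum_y\psi(u(y))$ and $\bbE_y\psi(\hat u)\leq\bbP_y[\hat t_B>(s-\frac34)N^2]$. Lemma \ref{survival} completes the proof.
\end{proof}

\section{Fick's law}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from \eqref{lln} and Proposition \ref{current}. The same two results give
\[
N\bbE[\bar J(l)\mid\xi]\to\kappa(\rho_--\rho_+)\quad\text{in probability}.
\]
If $MN^{d-3}\to\infty$, then \eqref{hoeff} shows that $N(J(l,t)-\bbE[J(l,t)\mid\xi])\to0$ in probability, for any choice of $t=t(N)$. This proves the convergence statements in (2) and (3). The two bounds on $\cR$ follow from \eqref{transient} and Proposition \ref{long}.

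It remains to consider the case where $M\to\infty$ and $MN^{d-3}$ is bounded. Let $A_l$ be the number of active edges between $\{i_d=l\}$ and $\{i_d=l+1\}$, counted over all levels. Its mean is $\kappa MN^{d-1}$ and its variance is at most $CMN^{d-1}$. So $A_l\geq\kappa MN^{d-1}/2$ with probability tending to one.

Given $\xi$, the variable $\Gamma_NN\bar J(l)$ is a signed sum of $2A_l$ independent Bernoulli variables with parameters in $\{\rho_-,\rho_+,\rho_I\}$. By the Berry--Esseen theorem, the conditional probability that $N\bar J(l)$ lies in a given interval of length $2\delta$ is at most $C(\delta\Gamma_N+1)/\sqrt{A_l}$. On the event above, this is at most
\[
C\delta\sqrt{MN^{d-3}}+o(1).
\]
For small $\delta$ this stays below $1/2$, which rules out convergence to a constant.
\end{proof}

\end{document}
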